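\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\1}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Transience of balanced excited random walks\\ in three or more dimensions}
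\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a random walk on $\Z^d$ that jumps according to one law at its first visit to a site, and according to a second, non-trivial, law at all later visits. Both laws have mean zero and a finite moment of order greater than two, but either may be degenerate. We prove that if the two supports together span at least three dimensions, then the walk is transient, escapes at the diffusive rate up to a logarithmic factor, and has a range that grows linearly. In particular, the balanced excited random walk $M(2,1)$ on $\Z^3$ is transient. Together with earlier work, this settles the recurrence problem of Benjamini, Kozma and Schapira in every dimension $d \geq 3$.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

\subsection{Description of the model}
\label{sec:model}

Fix $d \geq 3$ and probability measures $\mu_0, \mu_1$ on $\Z^d$. We define a process $\xi = (\xi_0,\xi_1,\ldots)$ on $\Z^d$, with $\xi_0 = 0$, as follows. Call time $n$ \emph{fresh} if $\xi_n \notin \{\xi_0,\ldots,\xi_{n-1}\}$. Given the past, the increment $\xi_{n+1}-\xi_n$ has law $\mu_0$ if $n$ is fresh, and law $\mu_1$ if not. Let $N_n$ be the number of fresh times in $\{0,\ldots,n-1\}$. Thus $N_n$ is the \emph{range}, that is, the number of distinct sites among $\xi_0,\ldots,\xi_{n-1}$.

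Vectors are columns, and $\|\cdot\|$ is the Euclidean norm or the associated operator norm. For symmetric matrices, $Q \succeq Q'$ means that $Q-Q'$ is positive semidefinite. We make three assumptions.
\begin{description}
\item[(M$_p$)] For some $p>2$, both $\mu_0$ and $\mu_1$ have a finite moment of order $p$.
\item[(Z)] Both $\mu_0$ and $\mu_1$ have mean zero.
\item[(S)] The measure $\mu_1$ is not concentrated at $0$, and the supports of $\mu_0$ and $\mu_1$ together span~$\R^d$.
\end{description}
Write $\Sigma_0, \Sigma_1$ for the two covariance matrices. The last part of (S) says that $\Sigma_0+\Sigma_1$ is positive definite. The point is that $\Sigma_0$ and $\Sigma_1$ may both be singular.

\begin{example}
\label{ex:berw}
Let $1 \leq d_1, d_2 \leq d$ with $d_1+d_2 \geq d$. Take $\mu_0$ uniform on $\{\pm e_j : j \leq d_1\}$ and $\mu_1$ uniform on $\{\pm e_j : j > d-d_2\}$. Then all three assumptions hold, and $\xi$ is the \emph{balanced excited random walk} $M_d(d_1,d_2)$. When $d_1+d_2=d$ this is the model $M(d_1,d_2)$ of Benjamini, Kozma and Schapira~\cite{bks}. For instance, $M(2,1)$ takes a horizontal step in $\Z^3$ from each new site, and a vertical step from each site that it has seen before.
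\end{example}

We call $\xi$ \emph{transient} if $\|\xi_n\| \to \infty$, a.s. Our first aim is to prove transience, and our second is to quantify it. We state the result for Example~\ref{ex:berw} in \S\ref{sec:nn} and the general results in \S\ref{sec:general}. Earlier work is discussed in \S\ref{sec:literature}, and the method in \S\ref{sec:outline}.

\subsection{Nearest-neighbour walks}
\label{sec:nn}

\begin{theorem}
\label{thm:berw}
For $d \geq 3$, every walk $M_d(d_1,d_2)$ of Example~\ref{ex:berw} is transient. In particular, $M(2,1)$ is transient.
\end{theorem}

\begin{remarks}
(i) Suppose that $d_1+d_2=d$. If $\max(d_1,d_2) \geq 3$, transience follows by projection. The walk $M(2,2)$ was treated in~\cite{bks}, and $M(1,2)$ by Peres, Schapira and Sousi~\cite{pss}. To our knowledge $M(2,1)$ has remained open; see the survey~\cite{cpr}.

(ii) The walks with $d_1+d_2>d$ were introduced by Camarena, Panizo and Ram\'irez~\cite{cpr}, who proved transience for $d \geq 5$ and in most cases for $d=4$. Theorem~\ref{thm:berw} covers all the remaining cases with $d \in \{3,4\}$.

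(iii) We prove nothing about the planar walk $M(1,1)$.
\end{remarks}

\subsection{General increments}
\label{sec:general}

Theorem~\ref{thm:berw} is a special case of the next result.

\begin{theorem}
\label{thm:escape}
Suppose that $d \geq 3$ and that (M$_p$), (Z) and (S) hold. There are constants $C,K,\kappa,\delta \in (0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] For all $n \geq 1$ and $u \geq n^{-\delta}$,
\[ \Pr \Bigl( \min_{n \leq m \leq 2n} \|\xi_m\| \leq u \sqrt{n} \Bigr) \leq C u^\kappa . \]
\item[(b)] Almost surely, $\|\xi_n\| \geq n^{1/2} (\log n)^{-K}$ for all large $n$. In particular, $\xi$ is transient.
\item[(c)] For all $n \geq 1$, $\Pr ( \xi_m = 0 \text{ for some } m \geq n ) \leq C n^{-\kappa\delta}$.
\end{itemize}
\end{theorem}

Transience comes from the fact that each of the two laws is used a positive proportion of the time.

\begin{theorem}
\label{thm:range}
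Under the same assumptions, there is a constant $\phi_0 \in (0,1/2)$ such that, a.s.,
\[ \phi_0 \leq \liminf_{n\to\infty} \frac{N_n}{n} \leq \limsup_{n\to\infty} \frac{N_n}{n} \leq 1-\phi_0 . \]
Moreover, $\Exp ( \xi_n \xi_n^\top ) \succeq \phi_0 n (\Sigma_0+\Sigma_1)$ for all large $n$, so $\xi$ is diffusive in every direction.
\end{theorem}

\begin{remarks}
(i) If the supports span a proper subspace of dimension at least three, the theorems apply in the lattice that they generate. Dimension two is not enough, as the case $\mu_0=\mu_1$ shows. If $\mu_1$ is concentrated at $0$, the walk stops at its first revisit.

(ii) We do not prove that $N_n/n$ converges. That would yield an invariance principle, but it seems to need another idea.
\end{remarks}

\subsection{Related literature}
\label{sec:literature}

In the excited random walk of Benjamini and Wilson~\cite{bw}, first visits produce a drift. In the balanced model of~\cite{bks} they change only the covariance. The walk is then a martingale, but it is neither Markovian nor elliptic.

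Peres, Popov and Sousi~\cite{pps} considered two centred laws on $\R^d$, $d \geq 3$, each with a moment of order greater than two and a \emph{positive-definite} covariance matrix. They proved that the walk is transient for every adapted rule of choosing between the laws. Their proof uses a linear change of coordinates and a negative power of the norm; extensions to more laws are in~\cite{enp}. For degenerate laws no such statement holds for all rules, since a rule might always choose a one-dimensional law. One has to use the way in which the rule depends on the visited set.

For $M(1,2)$ this was done in~\cite{pss}, by a dispersion estimate for the one-dimensional component, viewed as a martingale given the planar component. Such estimates are delicate, because a martingale whose variance is chosen adaptively can concentrate much more than a sum of i.i.d.\ variables does~\cite{gpz}. In the plane, Angel, Holmes and Ram\'irez~\cite{ahr} proved that the range of $M(1,1)$ is sublinear, in contrast with Theorem~\ref{thm:range}.

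\subsection{Overview of the proofs}
\label{sec:outline}

We use powers of harmonic functions as Lyapunov functions, as Menshikov, Mijatovi\'c and Wade~\cite{mmw} did for reflecting random walks in curvilinear wedges. Their walk also obeys two rules, one in the interior and one at the boundary. After a linear transformation, they tilt the level curves of a harmonic function so that it is nearly a martingale under \emph{both} rules. Raising that function to a power then gives its drift a definite sign.

Here the two rules are $\mu_0$ and $\mu_1$. In \S\ref{sec:linear} we find a tilted projection $\Pi$ onto a plane, in which both covariances become multiples of the identity. So $\log \|\Pi x\|$ is harmonic for both. Its square is a submartingale, up to smoothing, whichever law is in use. This shows that the visited set is thin: up to logarithmic factors, a ball of radius $\rho$ contains at most $\rho^2$ visited sites. By itself this gives only a polylogarithmic bound on the waiting time for a fresh site.

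The main new step removes the logarithms. A convex Lyapunov function shows that the walk spends little time near any given thin set. This is a discrete form of the Aleksandrov--Krylov estimate~\cite[Chapter~2]{krylov}; related estimates appear in the study of balanced random environments~\cite{lawler,bd}. It costs only a power of the ellipticity constant, so it tolerates the crude bound on waiting times. An induction on scales then shows that fresh times have positive frequency. Over long blocks the walk is therefore uniformly elliptic, and a small power of the harmonic function $1/\|\cdot\|$ on $\R^3$ gives transience. This last step uses the trace condition of~\cite{pps}.

The three Lyapunov functions are studied in \S\ref{sec:lyapunov}, the frequency of fresh times in \S\ref{sec:fresh}, and the theorems are proved in \S\ref{sec:proofs}. The appendix constructs the convex function.

\section{Linear transformation}
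\label{sec:linear}

From now on (M$_p$), (Z) and (S) are in force, and we assume, as we may, that $p \leq 3$. The letters $c, C$ denote positive constants that depend only on $\mu_0,\mu_1$ and $p$, and may change from line to line.

By simultaneous diagonalization, there is an invertible linear change of coordinates after which
\[ \Sigma_0 = \diag(\lambda_1,\ldots,\lambda_d), \qquad \Sigma_1 = I - \Sigma_0, \qquad 0 \leq \lambda_1 \leq \cdots \leq \lambda_d \leq 1 . \]
We work in these coordinates, and write $\bL$ for the image of $\Z^d$. The theorems are unaffected, apart from the values of the constants. Let $H$ be the span of the support of $\mu_1$, and let $k := \dim H \geq 1$. Then $k$ is the number of $j$ with $\lambda_j<1$, and $H$ is spanned by the first $k$ coordinate vectors. For $\phi \in [0,1]$ set
\[ \Sigma(\phi) := \phi \Sigma_0 + (1-\phi) \Sigma_1 . \]
Choose $a \in [0,1]$ with $\lambda_2 = a \lambda_1 + (1-a)\lambda_3$, and define $\Pi : \R^d \to \R^2$ by
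\[ \Pi x := \bigl( \sqrt{a}\, x_1 + \sqrt{1-a}\, x_3, \; x_2 \bigr) . \]

\begin{lemma}
\label{lem:projection}
We have $\|\Pi\| \leq 1$ and $\Pi \Sigma_i \Pi^\top = c_i I$ for $i \in \{0,1\}$, where $c_0 := \lambda_2$ and $c_1 := 1-\lambda_2$. If $k \geq 2$, then $c_1>0$. If $k=1$, then $c_0=1$ and $\Pi H = \{0\}$.
\end{lemma}
\begin{proof}
The rows of $\Pi$ are orthonormal, and $\Pi \Sigma_0 \Pi^\top = \diag ( a\lambda_1+(1-a)\lambda_3, \lambda_2) = \lambda_2 I$. Also $\lambda_2<1$ if and only if $k \geq 2$. If $k=1$ then $\Pi\Sigma_1\Pi^\top=0$, so $\Pi$ vanishes on $H$.
\end{proof}

The next lemma is a version of the linear algebra in~\cite{pps}.

\begin{lemma}
\label{lem:trace}
Let $\phi_0 \in (0,1/2)$. There exist a linear map $T : \R^d \to \R^3$ with $\|T\| \leq 1$, and $\gamma \in (0,(p-2)/2]$, such that $\Gamma(\phi) := T \Sigma(\phi) T^\top$ satisfies
\begin{equation}
\label{eq:trace}
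\|\Gamma(\phi)\| \geq \phi_0 \quad\text{and}\quad \tr \Gamma(\phi) \geq (2+2\gamma) \|\Gamma(\phi)\|, \qquad \text{for all } \phi \in [\phi_0,1-\phi_0].
\end{equation}
\end{lemma}
\begin{proof}
The diagonal entries $s_j := \phi\lambda_j+(1-\phi)(1-\lambda_j)$ of $\Sigma(\phi)$ lie in $[\phi_0,1-\phi_0]$, and $s_2 = a s_1+(1-a)s_3$. Suppose that $a \leq 1/2$; otherwise exchange the roles of the indices $1$ and $3$. Put $t_1 := a+\phi_0/4$ and $t_3 := 1-a$, and let $Tx := (\sqrt{t_1}\,x_1, x_2, \sqrt{t_3}\,x_3)$. Then $\Gamma(\phi) = \diag(t_1s_1,s_2,t_3s_3)$, and
\[ s_2 < t_1s_1+t_3s_3, \qquad t_3s_3 \leq s_2 < s_2+t_1s_1, \qquad t_1s_1 \leq s_2+\phi_0/4 < s_2+t_3s_3 . \]
So $\tr \Gamma(\phi) > 2\|\Gamma(\phi)\|$, and compactness gives $\gamma$.
\end{proof}

We will need to restart the walk. For $x \in \bL$ and a finite set $A \subset \bL$, let $\Pr_{x,A}$ be the law of the walk started at $x$ when the sites of $A$ count as already visited. Thus we put
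\[ A_n := A \cup \{\xi_0,\ldots,\xi_{n-1}\}, \qquad V_n := A_n \setminus A, \qquad N_n := |V_n|, \]
and time $n$ is fresh if $\xi_n \notin A_n$. The original law is $\Pr = \Pr_{0,\emptyset}$.

We realize the walk from independent variables $\eta^i_n$ with law $\mu_i$. The increment $\xi_{n+1}-\xi_n$ is $\eta^0_n$ if $n$ is fresh and $\eta^1_n$ otherwise. Let $\cF_n$ be generated by the $\eta^i_m$ with $m<n$. Then $(\xi_n,A_n)$ is a time-homogeneous Markov chain, and $\xi$ is a martingale. Orthogonality of increments and the Burkholder--Davis--Gundy inequality give, for all $x$, $A$ and $n \geq 1$,
\begin{gather}
\label{eq:cov}
\Exp_{x,A} \bigl[ (\xi_n-x)(\xi_n-x)^\top \bigr] = n\, \Sigma \bigl( n^{-1} \Exp_{x,A} N_n \bigr), \\
\label{eq:bdg}
\Exp_{x,A} \max_{m \leq n} \|\xi_m-x\|^q \leq C n^{q/2}, \qquad 1 \leq q \leq p .
\end{gather}

\section{Lyapunov functions}
\label{sec:lyapunov}

Our first function is a smoothed square of $\log\|\Pi x\|$. For $y \in \R^2$ and $\rho \geq 1$, define
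\[ g_{y,\rho}(x) := \rho^2 \log^2 \bigl( \re + \rho^{-2}\|\Pi x-y\|^2 \bigr), \qquad \cC(y,\rho) := \{ x \in \R^d : \|\Pi x-y\| \leq \rho \} . \]

\begin{lemma}
\label{lem:g}
There is $\rho_0 \geq 1$ such that, for all $\rho \geq \rho_0$, all $x,y$, and $\eta$ with law $\mu_i$,
\[ \Exp \bigl[ g_{y,\rho}(x+\eta)-g_{y,\rho}(x) \bigr] \geq \tfrac12 c_i \1{x \in \cC(y,\rho)} . \]
\end{lemma}
\begin{proof}
If $c_i=0$ then $\Pi\eta=0$ a.s., and both sides vanish. Suppose that $c_i>0$. For $v \in \R^2$ put $s := \re+\|v\|^2$ and $G(v) := \log^2 s$. The Laplacian of $G$ is
\[ \Delta G(v) = \frac{8\re\log s+8\|v\|^2}{s^2} \geq \frac{8}{s} , \]
and its derivatives of order $j \leq 3$ are bounded by $C s^{-j/2}\log^2 s$. Let $G_v(w)$ be the second-order Taylor polynomial of $w \mapsto G(v+w)$ at $w=0$. For all $w$,
\[ G(v+w) \geq G_v(w) - C (\log^2 s) \bigl( \|w\|/\sqrt{s} \bigr)^p \geq G_v(w) - C \|w\|^p/s . \]
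For $\|w\| \leq \sqrt{s}/2$ the first inequality is Taylor's theorem, since $p \leq 3$. For larger $w$ it follows from $G \geq 0$ and $|G_v(w)| \leq C(\log^2 s)\|w\|^2/s$. The second inequality uses $p>2$.

Take $v = (\Pi x-y)/\rho$ and $w = \Pi\eta/\rho$. By Lemma~\ref{lem:projection}, the expected increment of $g_{y,\rho}$ is at least $(4c_i-C\rho^{2-p})/s$. This is at least $2c_i/s$ for large $\rho$, and $s<4$ on $\cC(y,\rho)$.
\end{proof}

The second function is a small power of the Newtonian kernel in $\R^3$. Given $\phi_0$, take $T$ and $\gamma$ from Lemma~\ref{lem:trace} and set
\[ f(x) := \min \bigl( 1, \|Tx\|^{-\gamma} \bigr) . \]

\begin{lemma}
\label{lem:f}
There is $C_f<\infty$, depending also on $\phi_0$, with the following property. If $b \geq 1$, $\|Tx\| \geq C_f b$, and $b^{-1}\Exp_{x,A}N_b \in [\phi_0,1-\phi_0]$, then $\Exp_{x,A} f(\xi_b) \leq f(x)$.
\end{lemma}
\begin{proof}
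Let $v := Tx$, and assume that $\|v\| \geq 2$. The Hessian of $\|v\|^{-\gamma}$ is
\[ \gamma\|v\|^{-\gamma-2} \bigl( (\gamma+2)\hat v\hat v^\top-I \bigr), \qquad \hat v := v/\|v\| . \]
For every $w \in \R^3$, the quantity $\min(1,\|v+w\|^{-\gamma})$ exceeds the second-order Taylor polynomial of $\|\cdot\|^{-\gamma}$ at $v$ by at most $C(\|w\|/\|v\|)^p$. This follows from Taylor's theorem if $\|w\| \leq \|v\|/2$, and from bounding each term separately otherwise.

Put $w = T(\xi_b-x)$. It has mean zero and, by~\eqref{eq:cov}, covariance $b\Gamma(\phi)$ for some $\phi \in [\phi_0,1-\phi_0]$. By~\eqref{eq:trace},
\[ (\gamma+2)\,\hat v^\top\Gamma(\phi)\hat v-\tr\Gamma(\phi) \leq -\gamma\phi_0 . \]
With~\eqref{eq:bdg} we obtain
\[ \Exp_{x,A} f(\xi_b)-f(x) \leq -\tfrac12\gamma^2\phi_0\, b\|v\|^{-\gamma-2} + C b^{p/2}\|v\|^{-p} . \]
Since $p-2-\gamma \geq (p-2)/2$, the right-hand side is negative once $\|v\|/b$ is large enough.
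\end{proof}

The third function is adapted to an arbitrary finite set, and only the cardinality of the set enters the estimate. The proof is in Appendix~\ref{sec:convex}.

\begin{lemma}
\label{lem:psi}
Let $E \subset \R^d$ be finite and non-empty, and let $h>0$. There is a convex, $1$-Lipschitz function $\psi : \R^d \to \R$ with the following property. Suppose that $\dist(x,E) \leq h$, and that $Y$ is a random vector with mean zero and $\Exp [ YY^\top \1{\|Y\| \leq h} ] \succeq \beta I$ for some $\beta>0$. Then
\[ \Exp\psi(x+Y)-\psi(x) \geq \frac{c\,\beta}{h\,|E|^{1/d}} , \]
where $c>0$ depends only on $d$.
\end{lemma}

\section{Frequency of fresh times}
\label{sec:fresh}

We begin with the easy fact that the walk uses $\mu_1$ often.

\begin{lemma}
\label{lem:loop}
There are constants $m_0 \geq 1$, $\pi_0>0$ and $B_0<\infty$ such that, for all $x$ and $A$, with $\Pr_{x,A}$-probability at least $\pi_0$ some time $m \in \{0,\ldots,m_0\}$ is not fresh and has $\|\xi_m-x\| \leq B_0$.
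\end{lemma}
\begin{proof}
The mean of $\mu_0$ lies in the convex hull of its support, so $0$ is a convex combination of finitely many points of that support. These are lattice points, so the coefficients can be taken rational. Hence there are $v_0,\ldots,v_{m_0-1}$ in the support of $\mu_0$ with sum zero. On the event that $\eta^0_m=v_m$ for all $m<m_0$, the walk follows this loop until its first non-fresh time, which is at most $m_0$.
\end{proof}

Let $B(z,\rho)$ be the closed ball with centre $z$ and radius $\rho$. Define the \emph{slice}
\[ S(z,\rho) := \begin{cases} z+H & \text{if } k=1, \\ B(z,\rho) \cap (z+H) & \text{if } k \geq 2 . \end{cases} \]
We call a finite set $A \subset \bL$ \emph{$L$-sparse} if
\begin{equation}
\label{eq:sparse}
|A \cap B(z,\rho)| \leq L\rho^2 \quad\text{and}\quad |A \cap S(z,\rho)| \leq L\rho^{k-1}, \qquad \text{for all } z \in \bL, \ \rho \geq 1 .
\end{equation}
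Subsets of an $L$-sparse set are $L$-sparse. The union of an $L$-sparse set and an $L'$-sparse set is $(L+L')$-sparse. The next two lemmas show that $V_n$ is sparse, whatever the initial set $A$.

\begin{lemma}
\label{lem:occupation}
For all $x$, $A$, $z \in \bL$, $\rho \geq 1$ and $n \geq 2$,
\[ \Exp_{x,A}|V_n \cap B(z,\rho)| \leq C\rho^2\log^2 n, \qquad \Exp_{x,A}|V_n \cap S(z,\rho)| \leq C\rho^{k-1}\log^2 n . \]
\end{lemma}
\begin{proof}
Put $i(m) := 0$ if $m$ is fresh and $i(m) := 1$ otherwise. We claim that
\begin{equation}
\label{eq:cylinder}
\Exp_{x,A} \sum_{m<n} c_{i(m)} \1{\xi_m \in \cC(y,\rho)} \leq C\rho^2\log^2 n .
\end{equation}
We may assume that $\rho \geq \rho_0$ and, by stopping at the first entrance, that $x \in \cC(y,\rho)$. By Lemma~\ref{lem:g}, the left-hand side is at most $2\Exp_{x,A}g_{y,\rho}(\xi_n)$. The function $t \mapsto \log^2(\re+t)$ is concave on $[0,\infty)$, and $\Exp_{x,A}\|\Pi\xi_n-y\|^2 \leq \rho^2+Cn$. So Jensen's inequality gives~\eqref{eq:cylinder}.

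Note that $B(z,\rho) \subset \cC(\Pi z,\rho)$. If $k=1$, then $c_0=1$ and $z+H \subset \cC(\Pi z,1)$, so both assertions follow from~\eqref{eq:cylinder}.

Suppose that $k \geq 2$. Then $c_1>0$, so~\eqref{eq:cylinder} bounds the number of non-fresh times spent in a cylinder. By Lemma~\ref{lem:loop}, a visit to $\cC(y,\rho)$ at time $m$ is followed, with conditional probability at least $\pi_0$, by a non-fresh time in $[m,m+m_0]$ spent in $\cC(y,\rho+B_0)$. Each non-fresh time serves at most $m_0+1$ values of $m$. Therefore
\begin{equation}
\label{eq:cylinder-all}
\Exp_{x,A} \sum_{m<n} \1{\xi_m \in \cC(y,\rho)} \leq C\rho^2\log^2 n .
\end{equation}
This proves the first assertion, and also the second if $k \geq 3$.

It remains to bound slices when $k=2$. We may assume that $\rho \leq n$, since $|V_n| \leq n$. Let $\ell := \lceil\rho^2\rceil$. Let $t_1$ be the first time that $\xi$ is in $B(z,\rho)$, and $t_{j+1}$ the first such time that is at least $t_j+\ell$. Write $Z$ for the number of $j$ with $t_j<n$. The corresponding intervals $[t_j,t_j+\ell)$ are disjoint, and they cover all visits to $B(z,\rho)$ before time $n$.

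By~\eqref{eq:bdg}, given $\cF_{t_j}$, the walk spends the whole of $[t_j,t_j+\ell)$ in $\cC(\Pi z,C\rho)$ with probability at least $1/2$. Applying~\eqref{eq:cylinder-all} with $n+\ell$ in place of $n$, we get $\Exp_{x,A}Z \leq C\log^2 n$.

Since $k=2$, we have $\lambda_3=1$, and the third coordinate is constant on $z+H$. The process $|(\xi_m-z)_3|$ is a submartingale. Its expected increment is a positive constant at every fresh time with $\xi_m \in z+H$. Its expected total increase over $[t_j,t_j+\ell]$, given $\cF_{t_j}$, is at most $C\sqrt{\ell}$ by~\eqref{eq:bdg}. So the conditional expected number of such fresh times in $[t_j,t_j+\ell)$ is at most $C\rho$. Summing over $j$ gives $\Exp_{x,A}|V_n \cap S(z,\rho)| \leq C\rho\Exp_{x,A}Z \leq C\rho\log^2 n$.
\end{proof}

\begin{lemma}
\label{lem:sparse}
There is $C_1<\infty$ such that, for all $x$, $A$ and $n \geq 2$,
\[ \Pr_{x,A} \bigl( V_n \text{ is not } (C_1\log^3 n)\text{-sparse} \bigr) \leq n^{-2} . \]
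\end{lemma}
\begin{proof}
Suppose that a set $U$ satisfies $\sup_{x,A}\Exp_{x,A}|V_n \cap U| \leq \nu$, where $\nu>0$. By Markov's inequality, $\Pr_{x,A}(|V_n \cap U| \geq \lceil2\nu\rceil) \leq 1/2$ for all $x$ and $A$. The strong Markov property then gives
\[ \Pr_{x,A} \bigl( |V_n \cap U| \geq j\lceil2\nu\rceil \bigr) \leq 2^{-j}, \qquad j \geq 1 . \]
We use this, with Lemma~\ref{lem:occupation} and $j = \lceil C\log n\rceil$, for the walk restarted at each time $m<n$. A union bound shows that the following holds with probability at least $1-n^{-2}$. For all $m<n$ and all integers $\rho \in [1,3n]$, the numbers of fresh times in $[m,n)$ spent in $B(\xi_m,\rho)$ and in $S(\xi_m,\rho)$ are at most $C\rho^2\log^3 n$ and $C\rho^{k-1}\log^3 n$, respectively.

Now consider a ball or slice with centre $z$ and radius $\rho \in [1,n]$ that meets $V_n$. Let $m$ be the first fresh time spent in it. The set is contained in the ball or slice with centre $\xi_m$ and radius $\lceil2\rho\rceil \leq 3\rho$, which gives the bound in~\eqref{eq:sparse}. For $\rho>n$ the bounds follow from $|V_n| \leq n$, except for slices when $k=1$, and those do not depend on~$\rho$.
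\end{proof}

A sparse set cannot hold the walk for long.

\begin{lemma}
\label{lem:exit}
There is $C_2<\infty$ such that, if $L \geq 1$, $A$ is $L$-sparse and $b \geq C_2L^2$, then $\Pr_{x,A}(N_b \geq 1) \geq 1/2$ for all $x$.
\end{lemma}
\begin{proof}
Let $W_m := \eta^1_0+\cdots+\eta^1_{m-1}$. Up to its first fresh time, $\xi$ agrees with $x+W$, and the visited set remains equal to $A$. So $N_{m+1}=0$ implies that $x+W_m \in A$.

The random walk $W$ is centred, and its covariance is non-degenerate on $H$. The local limit theorem (see e.g.~\cite[Chapter~2]{ll}) gives $\sup_y\Pr(W_m=y) \leq Cm^{-k/2}$. Take $\rho = C\sqrt{m} \geq 1$, with $C$ so large that $\Pr(\|W_m\|>\rho) \leq 1/4$. Then
\[ \Pr(x+W_m \in A) \leq \tfrac14+C\,|A \cap S(x,\rho)|\,m^{-k/2} \leq \tfrac14+CLm^{-1/2} . \]
This is at most $1/2$ for $m=b-1$ if $C_2$ is large enough.
\end{proof}

We come to the main step. Fix the exponents
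\[ \omega := \frac{p}{p-2} \geq 3, \qquad \theta := \frac{1}{10(\omega+1)} \leq \frac{1}{40}, \qquad \eps := \frac{\theta}{3} . \]

\begin{proposition}
\label{prop:frequency}
There exist $\phi_0 \in (0,1/2)$ and $n_0<\infty$ such that, for all $n \geq n_0$, all $x$, and all $n^\eps$-sparse $A$,
\[ \phi_0 \leq n^{-1}\Exp_{x,A}N_n \leq 1-\phi_0 . \]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:loop}, $\Exp_{x,A}(n-N_n) \geq \pi_0\lfloor n/(m_0+1)\rfloor$, which gives the upper bound. For the lower bound, define
\[ \Phi(n) := \inf \bigl\{ n^{-1}\Exp_{x,A}N_n : x \in \bL, \ A \text{ is } n^\eps\text{-sparse} \bigr\} . \]
Choose $n_0 \geq m_0+1$ such that $n \geq C_2n^{2\eps}$ for all $n \geq n_0$. Lemma~\ref{lem:exit} shows that
\begin{equation}
\label{eq:base}
n\Phi(n) \geq 1/2, \qquad n \geq n_0 .
\end{equation}
We will prove that there are $c>0$ and $n_1 \geq 2$ such that
\begin{equation}
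\label{eq:recursion}
\Phi(n) \geq (1-n^{-c})\,\Phi \bigl( \lfloor n^\theta\rfloor \bigr), \qquad n \geq n_1 .
\end{equation}
This is enough. Indeed, enlarge $n_1$ so that $n_0 \leq \lfloor n^\theta\rfloor \leq n/2$ for $n \geq n_1$. Starting from any $n \geq n_0$, we may iterate~\eqref{eq:recursion} until the argument falls in $[n_0,n_1)$. By~\eqref{eq:base},
\[ \Phi(n) \geq \frac{1}{2n_1}\prod_{j \geq 0} \bigl( 1-(2^jn_1)^{-c} \bigr) > 0 . \]

To prove~\eqref{eq:recursion}, let $n$ be large and let $A$ be $n^\eps$-sparse. Work under $\Pr_{x,A}$, and put
\[ b := \lfloor n^\theta\rfloor, \qquad h := b^\omega, \qquad J := \lfloor n/b\rfloor, \qquad r := n^{27/50} . \]
Note that $bh \leq n^{1/10}$. For $0 \leq j<J$, \emph{block} $j$ consists of the times in $[jb,(j+1)b)$, and its increment is $Y_j := \xi_{(j+1)b}-\xi_{jb}$. Call block $j$ \emph{regular} if $V_{jb}$ is $b^\eps$-sparse. Call it \emph{good} if, in addition, $\dist(\xi_{jb},A)>h$. Both events belong to $\cF_{jb}$. Since $C_1\log^3 n \leq b^\eps$ for large $n$, Lemma~\ref{lem:sparse} shows that each block is regular with probability at least $1-n^{-2}$.

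\medskip
\noindent\emph{Step 1: regular blocks are elliptic.}
Suppose that block $j$ is regular. Then $A_{jb} = A \cup V_{jb}$ is $2n^\eps$-sparse. Since $2\eps<\theta$, we have $b \geq C_2(2n^\eps)^2$ for large $n$. By Lemmas~\ref{lem:exit} and~\ref{lem:loop}, given $\cF_{jb}$, the expected numbers of fresh and of non-fresh times in the block are both at least $2\beta := \min(1/2,\pi_0)$. By~\eqref{eq:cov}, the conditional covariance of $Y_j$ is at least $2\beta(\Sigma_0+\Sigma_1) = 2\beta I$. By~\eqref{eq:bdg},
\[ \Exp \bigl[ \|Y_j\|^2\1{\|Y_j\|>h} \bigm| \cF_{jb} \bigr] \leq Cb^{p/2}h^{2-p} = Cb^{-p/2} . \]
So, for large $n$,
\begin{equation}
\label{eq:elliptic}
\Exp \bigl[ Y_jY_j^\top\1{\|Y_j\| \leq h} \bigm| \cF_{jb} \bigr] \succeq \beta I \qquad \text{if block $j$ is regular.}
\end{equation}

\medskip
\noindent\emph{Step 2: most blocks are good.}
Let $E := A \cap B(x,2r)$. By sparsity, $|E| \leq 4n^\eps r^2 \leq 4n^{11/10}$. As $d \geq 3$, it follows that $|E|^{1/d} \leq Cn^{11/30}$. Let $Z$ be the number of regular blocks with $\dist(\xi_{jb},E) \leq h$; thus $Z=0$ if $E$ is empty.

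If $E$ is non-empty, take $\psi$ from Lemma~\ref{lem:psi}. By convexity, $\psi(\xi_{jb})$ is a submartingale in $j$. By~\eqref{eq:elliptic}, its conditional expected increment is at least $c/(h|E|^{1/d})$ over each block counted by $Z$. Since $\psi$ is $1$-Lipschitz, $\Exp[\psi(\xi_{Jb})-\psi(x)] \leq C\sqrt{n}$. Hence
\[ \Exp Z \leq Ch\,n^{11/30}\,n^{1/2} \leq CJ\,bh\,n^{-2/15} \leq CJn^{-1/30} . \]
Suppose that a regular block is not good and has $\|\xi_{jb}-x\| \leq r$. Since $h \leq r$, it is counted by $Z$. Also $\Pr(\|\xi_{jb}-x\|>r) \leq Cn/r^2 = Cn^{-2/25}$. So the expected number of good blocks is at least $J(1-Cn^{-1/30})$.

\medskip
\noindent\emph{Step 3: good blocks do not feel $A$.}
Suppose that block $j$ is good. Consider the walk restarted from $(\xi_{jb},V_{jb})$ rather than from $(\xi_{jb},A_{jb})$, using the same variables $\eta^i_m$. The two walks agree, and have the same fresh times, until they enter $A$. By~\eqref{eq:bdg}, this happens during the block with conditional probability at most $Cb/h^2 \leq Cb^{-5}$. The set $V_{jb}$ is $b^\eps$-sparse, so
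\[ \Exp \bigl[ N_{(j+1)b}-N_{jb} \bigm| \cF_{jb} \bigr] \geq b\Phi(b)-Cb^{-4} \geq b\Phi(b)(1-Cb^{-4}) , \]
where the last inequality uses~\eqref{eq:base}.

Summing over good blocks, and using $Jb \geq n-b$, we obtain
\[ \Exp_{x,A}N_n \geq (n-b)(1-Cn^{-1/30})(1-Cb^{-4})\,\Phi(b) . \]
All the estimates are uniform in $x$ and $A$, so~\eqref{eq:recursion} follows.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

We return to $\Pr = \Pr_{0,\emptyset}$, for which $A_n=V_n$. Take $\phi_0$ from Proposition~\ref{prop:frequency}, and let $T$, $\gamma$ and $f$ be the corresponding objects from \S\S\ref{sec:linear}--\ref{sec:lyapunov}. For large $n$, put
\[ b := \lfloor n^{1/4}\rfloor, \qquad J := \lfloor n/b\rfloor, \qquad J' := \lfloor 2n/b\rfloor+1, \]
and define the stopping time
\[ \zeta := \min \{ j \geq 0 : A_{jb} \text{ is not } b^\eps\text{-sparse} \} , \]
with $\min\emptyset := \infty$. We have $J'b \leq 3n$ and $C_1\log^3(3n) \leq b^\eps$. Lemma~\ref{lem:sparse} and Proposition~\ref{prop:frequency} therefore give
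\begin{gather}
\label{eq:zeta}
\Pr(\zeta \leq J') \leq n^{-2}, \\
\label{eq:block}
\phi_0 \leq b^{-1}\Exp \bigl[ N_{(j+1)b}-N_{jb} \bigm| \cF_{jb} \bigr] \leq 1-\phi_0 \quad \text{on } \{j<\zeta\} .
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:range}.]
The variables $N_{(j+1)b}-N_{jb}$ take values in $[0,b]$. By the Azuma--Hoeffding inequality, their sum over $j<J$ differs from the sum of their conditional means by more than $n^{3/4}$ with probability at most $2\exp(-cn^{1/4})$. Together with~\eqref{eq:zeta} and~\eqref{eq:block}, this shows that
\[ \phi_0n-2n^{3/4} \leq N_n \leq (1-\phi_0)n+2n^{3/4} \]
except on an event whose probability is summable in $n$. The Borel--Cantelli lemma gives the first assertion. The second follows from~\eqref{eq:cov} and Proposition~\ref{prop:frequency} with $A=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}.]
Set $\delta := (p-2)/(8p) \leq 1/24$ and $\kappa := \gamma/2$. In proving~(a), we may assume that $n$ is large and that $n^{-\delta} \leq u \leq 1/4$. Put $r := u\sqrt{n}$ and $R := \sqrt{un}$, so that $R \geq 2r$. We show that the walk is likely to reach distance $R$ before time $n$, and is then unlikely to come back to distance $r$.

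First we control the motion within blocks. Let
\[ D := \max_{j<J'}\,\max_{0 \leq i \leq b}\|\xi_{jb+i}-\xi_{jb}\| . \]
By~\eqref{eq:bdg}, $\Exp D^p \leq CJ'b^{p/2} \leq Cn^{1+(p-2)/8}$. Since $r^p \geq n^{p/2-(p-2)/8}$,
\begin{equation}
\label{eq:D}
\Exp\,(D/r)^p \leq Cn^{-(p-2)/4} \leq Cu .
\end{equation}

Next let $\sigma := \min\{j : \|T\xi_{jb}\| \geq R\}$ and $\nu := J \wedge \sigma \wedge \zeta$. By~\eqref{eq:cov}, \eqref{eq:block} and~\eqref{eq:trace}, on $\{j<\zeta\}$ the conditional expected increment of $\|T\xi_{jb}\|^2$ is at least $\phi_0b$. Optional stopping and~\eqref{eq:D} give
\[ \phi_0b\Exp\nu \leq \Exp\|T\xi_{\nu b}\|^2 \leq 2R^2+2\Exp D^2 \leq CR^2 . \]
Hence $\Pr(\nu=J) \leq CR^2/n = Cu$ and, by~\eqref{eq:zeta},
\begin{equation}
\label{eq:out}
\Pr(\sigma \geq J) \leq Cu+n^{-2} .
\end{equation}

Finally, let $\tau := \min\{j \geq \sigma : \|T\xi_{jb}\| \leq 2r\}$. For large $n$ we have $2r \geq \max(1,C_fb)$. By~\eqref{eq:block} and Lemma~\ref{lem:f}, on $\{\sigma<\zeta\}$ the process $f(\xi_{(j \wedge \tau \wedge \zeta)b})$, $j \geq \sigma$, is a non-negative supermartingale. It starts from a value at most $R^{-\gamma}$, and on $\{\tau<\zeta\}$ it reaches a value at least $(2r)^{-\gamma}$. So
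\begin{equation}
\label{eq:back}
\Pr(\tau<\zeta) \leq (2r/R)^\gamma = 2^\gamma u^{\gamma/2} .
\end{equation}

Suppose that $\|\xi_m\| \leq r$ for some $m \in [n,2n]$, and that $D \leq r$, $\sigma<J$ and $\zeta>J'$. Then $j := \lfloor m/b\rfloor$ lies in $[J,J')$ and satisfies $\|T\xi_{jb}\| \leq 2r$, so $\tau \leq j<\zeta$. Combining~\eqref{eq:zeta} and~\eqref{eq:D}--\eqref{eq:back}, we get
\[ \Pr \Bigl( \min_{n \leq m \leq 2n}\|\xi_m\| \leq r \Bigr) \leq Cu+2n^{-2}+2^\gamma u^{\gamma/2} \leq Cu^\kappa . \]
This proves~(a).

For~(b), apply~(a) with $n=2^i$ and $u=i^{-2/\kappa}$, which is allowed for large $i$. The bounds are summable in $i$, so the Borel--Cantelli lemma gives~(b) for any $K>2/\kappa$. For~(c), apply~(a) with $2^in$ in place of $n$ and $u=(2^in)^{-\delta}$, and sum over $i \geq 0$.
\end{proof}

Theorem~\ref{thm:berw} follows from Theorem~\ref{thm:escape}(b) and Example~\ref{ex:berw}.

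\appendix

\section{Construction of the convex function}
\label{sec:convex}

We use the following theorem of Brenier~\cite{brenier} and McCann~\cite{mccann}; see also~\cite[Chapters~2 and~4]{villani}. Let $U,U' \subset \R^d$ be bounded, non-empty open sets. Then there is a convex function $\chi$, finite on $U$, whose gradient maps the uniform distribution on $U$ to the uniform distribution on $U'$. Moreover, its pointwise (Aleksandrov) Hessian has determinant $\operatorname{vol}(U')/\operatorname{vol}(U)$ almost everywhere in $U$.

Recall also that the distributional Hessian $D^2\chi$ of a finite convex function is a measure with values in the positive-semidefinite matrices. The density of its absolutely continuous part is the pointwise Hessian.

\begin{proof}[Proof of Lemma~\ref{lem:psi}.]
In this proof constants depend only on $d$. Let $U := \{z : \dist(z,E)<3h\}$, so that $\operatorname{vol}(U) \leq Ch^d|E|$. Let $U'$ be the open unit ball, and take $\chi$ as above. Then $\|\nabla\chi\| \leq 1$ almost everywhere in $U$.

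Replace $\chi$ by the supremum of its tangent planes at those points of $U$ where the gradient exists and has norm at most $1$. This does not change $\chi$ on $U$, and makes it convex and $1$-Lipschitz on all of $\R^d$. By the inequality of arithmetic and geometric means, the pointwise Hessian has trace at least
\[ d\,\bigl( \operatorname{vol}(U')/\operatorname{vol}(U) \bigr)^{1/d} \geq \frac{c}{h|E|^{1/d}} \]
almost everywhere in $U$.

Let $\varrho$ be a smooth, compactly supported probability density with $\varrho \geq c_*h^{-d}$ on $B(0,3h)$, where $c_*>0$ depends only on $d$. Define $\psi := \chi*\varrho$, which is smooth, convex and $1$-Lipschitz.

Suppose that $\dist(x,E) \leq h$. The open ball $O$ with centre $x$ and radius $2h$ lies in $U$. So the positive-semidefinite matrix $Q := c_*h^{-d}D^2\chi(O)$ satisfies
\[ \tr Q \geq \frac{c}{h|E|^{1/d}} . \]
For $\|y\| \leq h$ and $z \in O$ we have $\|x+y-z\| \leq 3h$, and therefore
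\[ D^2\psi(x+y) = \int \varrho(x+y-z)\,D^2\chi(\mathrm{d}z) \succeq Q . \]
We use Taylor's theorem for $\|y\| \leq h$, and convexity for $\|y\|>h$, to get
\[ \psi(x+y)-\psi(x)-\langle\nabla\psi(x),y\rangle \geq \tfrac12\,y^\top Qy\,\1{\|y\| \leq h}, \qquad y \in \R^d . \]
Put $y=Y$ and take expectations. The linear term vanishes, and the expectation of the right-hand side is at least $\tfrac12\beta\tr Q$.
\end{proof}

\end{document}
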